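\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm,23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal Proportionality Degree\\ with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections in which voters have additive utilities and the selected candidates must obey feasibility constraints. The proportionality degree of a rule is the average utility it guarantees to a cohesive group entitled to utility $\alpha$. For participatory budgeting the best known degree was $(\alpha-u_{\max})/2$, where $u_{\max}$ is the largest utility of a single candidate. We give a rule with degree $\alpha-u_{\max}$ and show that this is optimal. A polynomial-time local search comes within $\epsilon u_{\max}$ of this bound. We obtain the same optimal bound for the weak degree under matroid constraints. We also give a sequential rule that produces rankings with degree $\alpha-O(\sqrt{\alpha u_{\max}})$. Under arbitrary constraints it guarantees $(1-\gamma)\alpha-O(\sqrt{\alpha u_{\max}})$ to a group forming a $\gamma$ fraction of the voters, and we show that a relative loss of order $\gamma$ is unavoidable there.
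\end{abstract}

\tableofcontents

\section{Introduction}

We consider elections in which a subset of candidates is chosen under feasibility constraints, and each voter values a subset by adding up her utilities for its members. The leading example is participatory budgeting (PB), where candidates have costs and the outcome must fit in a budget. A group of voters is $\alpha$-cohesive if its proportional share of the budget suffices for candidates that its members agree are worth $\alpha$. The \emph{proportionality degree}~\cite{degree} of a rule is the average utility that it guarantees to every such group.

Skowron~\cite{source} recently introduced the PropRank rule and proved that its degree for PB is $(\alpha-u_{\max})/2$. He obtained analogous bounds for matroids and for general constraints, and his rule also ranks the candidates. In this paper we remove the factor $1/2$ in all these settings; see Table~\ref{tab:results}. Our main result is that \emph{the optimal proportionality degree for PB is exactly $\alpha-u_{\max}$}, for arbitrary costs and arbitrary additive utilities.

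\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Setting & PropRank~\cite{source} & This paper & Upper bound\\
\midrule
PB & $(\alpha-1)/2$ & $\alpha-1$ (Thm.~\ref{thm:main}) & $\alpha-1$ (Thm.~\ref{thm:tight})\\
Matroids, weak degree & $(\alpha-1)/2$ & $\alpha-1$ (Thm.~\ref{thm:matroid}) & $\alpha-1$ (Thm.~\ref{thm:tight})\\
Rankings & $(\alpha-1)/2$ & $\alpha-3.3\sqrt{\alpha}$ (Thm.~\ref{thm:ranking}) & $\alpha$\\
General constraints & $(y-1)/2$ & $y-3.3\sqrt{y}$ (Thm.~\ref{thm:general}) & $\bigl(1-\frac{\gamma(1-\gamma)}{(2-\gamma)^2}\bigr)\alpha$ (Thm.~\ref{thm:impossible})\\
\bottomrule
\end{tabular}
\caption{Bounds for $u_{\max}=1$, where $\gamma$ is the fraction of voters in the group and $y=(1-\gamma)\alpha$. The parameter ranges for the upper bounds are given in the theorems. The guarantees in the last two rows exceed those of PropRank for $\alpha\ge 42$ and $y\ge 42$, respectively.}
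\label{tab:results}
\end{table}

\subsection*{Average Utility versus Stability}

For approval-based committee elections, Proportional Approval Voting (PAV) has the optimal degree $\alpha-1$~\cite{complexity,degree}, and Masa\v{r}\'ik, Pierczy\'nski and Skowron~\cite{mps} extended PAV to matroid constraints. However, PAV loses its proportionality when costs or utilities are unequal~\cite{pps}. Extended justified representation (EJR) does extend to these settings, but the degree it implies has coefficient $1/2$~\cite{source}. Filos-Ratsikas, Gogulapati and Kalantzis~\cite{fgk} study a related notion of degree for approval-based PB, and show that Equal Shares and Phragm\'en's rule have the same guarantee.

There has since been major progress on stability. Becker, Greger and Peters~\cite{bgp} proved that the core of an approval-based committee election is nonempty, using an objective called harmonic entropy. Their committees also have degree $\alpha-1$. Skowron~\cite{coreone} extended the method to obtain the core up to one candidate for PB with additive utilities, and further strong axioms for this model appear in~\cite{robust,neohteh}. Stability promises that some member of a group is well served, which does not by itself give a high average (Example~\ref{ex:core}). We are not aware of an earlier degree with coefficient above $1/2$ for PB with additive utilities. Our rule attains the optimal degree together with a core guarantee of the kind proved in~\cite{coreone}.

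\subsection*{Discounting Popular Candidates}

PAV can be viewed as charging each voter in proportion to the utility she receives. This overcharges the supporters of cheap, popular candidates. We therefore discount the utility of such a candidate by a factor common to all voters. For fractional outcomes, such discounts appear in the Nash core of Goel, Jiang and Zhou~\cite{gjz} and in the convex program of Kroer and Peters~\cite{kp}. The former paper asks for integral outcomes supported by discounts of this type.

We obtain integral outcomes by maximizing a score minus the total cost. The series that defines the score, and the strategy of comparing additions with deletions, are modelled on harmonic entropy~\cite{bgp}. Cost penalties are used in~\cite{coreone,baychkov}. What is new is that we evaluate the series at the equilibrium discounts, and control it by a reciprocity inequality for these equilibria (Lemma~\ref{lem:reciprocity}). The payments then keep their proportional form, which is what yields the bound on averages.

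\subsection*{Spending Virtual Money Slowly}

Our second rule, like PropRank and Phragm\'en's rule~\cite{phragmen}, lets voters earn money over time and buy candidates one by one. The difference is that a voter puts only a small part of her balance into any single purchase. The analysis uses a potential function, in the spirit of~\cite{degree,source}. To our knowledge, this is the first ranking rule with proven degree $(1-o(1))\alpha$ on all prefixes, even for approval ballots and unit costs.

\section{The Model}

We follow the model of~\cite{source}. An \emph{election} consists of voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates with positive costs, and utilities $u_i(c)\ge0$. Every candidate has positive utility for some voter, and $u_{\max}=\max_{i,c}u_i(c)$. Costs and utilities extend to sets by addition. We abbreviate $W\cup\{c\}$ to $W+c$ and $W\setminus\{c\}$ to $W-c$. For a nonempty group $S\subseteq N$ we write
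\[
\alpha_S(c)=\min_{i\in S}u_i(c),\qquad
\alpha_S(X)=\sum_{c\in X}\alpha_S(c),\qquad
\avg_S(W)=\frac1{|S|}\sum_{i\in S}u_i(W).
\]
In all definitions of rules and in all proofs, utilities are divided by a common factor so that $u_{\max}=1$.

\subsection{Feasibility Constraints}

The feasible outcomes form a nonempty, downward closed family $\feas\subseteq2^C$. Under \emph{PB constraints} with budget $b>0$, a set is feasible if its cost is at most $b$. Under \emph{general constraints}, $\feas$ is arbitrary and all costs equal one. \emph{Matroid constraints} are the special case in which $\feas$ is the family of independent sets of a matroid.

\subsection{Proportionality Axioms}

\begin{definition}[Cohesiveness~\cite{pps,mps,source}]
Under PB constraints, a group $S$ is \emph{$\alpha$-cohesive} if there is $X\subseteq C$ with $\cost(X)\le b|S|/n$ and $\alpha_S(X)\ge\alpha$.

Under general constraints, let $\beta$ be a positive integer. A group $S$ is \emph{$(\alpha,\beta)$-cohesive} if for $T=\emptyset$, and for each $T\in\feas$ with $|T|<\beta(n-|S|)/|S|$, there is a set $X$ with
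\[
|X|\le\beta,\qquad \alpha_S(X)\ge\alpha,\qquad X\cup T\in\feas.
\]
It is \emph{strongly} $(\alpha,\beta)$-cohesive if $X$ can always be chosen with $|X|=\beta$ and $\alpha_S(c)\ge\alpha/\beta$ for all $c\in X$. It is (strongly) $\alpha$-cohesive if the respective condition holds for some $\beta$.
\end{definition}

Listing $T=\emptyset$ separately matters only for $S=N$, where the condition would otherwise be vacuous.

\begin{definition}[Proportionality degree~\cite{degree,source}]
An outcome $W$ has \emph{proportionality degree} $d$ if $\avg_S(W)\ge d(\alpha)$ for every $\alpha\ge0$ and every $\alpha$-cohesive group $S$. It has \emph{weak} degree $d$ if this holds for strongly cohesive groups. A rule has (weak) degree $d$ if all its outcomes do.
\end{definition}

\subsection{Ranking Rules}

A ranking rule returns a linear order of $C$. Following~\cite{rankings,source}, we say that it has degree $d$ if each nonempty prefix $W$ has degree $d$ under PB constraints with budget $\cost(W)$.

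\section{Limits on the Proportionality Degree}

We first illustrate why stability alone does not give the bound we are after.

\begin{example}\label{ex:core}
Take unit costs and $b=n$. Voter $i$ approves $c_1,\dots,c_i$, and everybody approves $n$ further candidates. Let $W=\{c_1,\dots,c_n\}$. A group $S$ can afford only $|S|$ candidates, and it has a member whose utility from $W$ is at least $|S|$. Thus $W$ is in the core. Yet $N$ is $n$-cohesive and $\avg_N(W)=(n+1)/2$.
\end{example}

The next bound is known for approval-based committee elections and integer $\alpha$~\cite{complexity}. We include a short construction that covers all $\alpha$.

\begin{theorem}\label{thm:tight}
If a rule has degree $d$ on all PB elections with $u_{\max}=1$, then $d(\alpha)\le\alpha-1$ for every real $\alpha\ge1$. The same holds for the weak degree under matroid constraints and every integer $\alpha\ge1$.
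\end{theorem}
\begin{proof}
Let $\ell=\lfloor\alpha\rfloor$ and $n=2k+1$. Two groups of size $k+1$ share exactly one voter. Each group has $\ell$ candidates of its own, with utility $1$ for its members and $0$ for the others. Each of these costs $3k+2$. If $\alpha>\ell$, add a candidate of cost $1$ with utility $\alpha-\ell$ for everybody. Let $M=\ell(3k+2)$ and $b=2M-1$. Since
\[
(k+1)(2M-1)-(2k+1)(M+1)=M-3k-2\ge0,
\]
both groups are $\alpha$-cohesive. Every feasible outcome omits one of the $2\ell$ expensive candidates. The group it belongs to has average utility at most $\alpha-1+\ell/(k+1)$. Now let $k\to\infty$.

For matroids, use the same $2\ell$ candidates with unit costs, and allow any $2\ell-1$ of them. Both groups are strongly $(\ell,\ell)$-cohesive, because $|T|<\ell k/(k+1)$ implies $|T|\le\ell-1$. The same estimate applies.
\end{proof}

Under general constraints the degree $\alpha-u_{\max}$ is not attainable, and neither is $\alpha-o(\alpha)$.

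\begin{theorem}\label{thm:impossible}
Let $\gamma=2/M$ for an integer $M\ge3$, and let $\alpha$ be a positive even integer. There is an approval-based election with general constraints in which every feasible $W$ leaves some strongly $\alpha$-cohesive group $S$ of size $\gamma n$ with
\[
\avg_S(W)\le\Bigl(1-\frac{\gamma(1-\gamma)}{(2-\gamma)^2}\Bigr)\alpha .
\]
\end{theorem}
\begin{proof}
The voters are the two-element subsets of $\{1,\dots,M\}$. Let $S_g$ consist of those that contain $g$, so $|S_g|=\gamma n$. The candidates form disjoint sets $C_1,\dots,C_M$ of size $\alpha$, where $C_g$ is approved exactly by $S_g$. Let $k=\alpha(M-2)/2=\alpha(n-|S_g|)/|S_g|$, and call $W$ feasible if $|W\setminus C_g|\le k$ for some $g$. Each $S_g$ is strongly $(\alpha,\alpha)$-cohesive, with $X=C_g$.

Suppose $|W\setminus C_g|\le k$. Then $|W|\le\alpha M/2$, and some $h\ne g$ has $|W\cap C_h|\le k/(M-1)$. Voter $\{h,j\}$ has utility $|W\cap C_h|+|W\cap C_j|$, so
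\[
\avg_{S_h}(W)=\frac{|W|+(M-2)|W\cap C_h|}{M-1}\le\Bigl(1-\frac{M-2}{2(M-1)^2}\Bigr)\alpha .
\]
Substituting $M=2/\gamma$ gives the claim.
\end{proof}

\section{The Discounted PAV Rule}

We now present our main rule, for PB constraints. Give each voter one unit of money and let $\pi(c)=n\cdot\cost(c)/b$ be the \emph{price} of $c$. Then $W$ is feasible if and only if $\pi(W)\le n$. Let $u_c\in[0,1]^n$ be the vector of utilities for $c$. Vectors are compared coordinatewise, and a scalar $t$ used as a vector stands for $t\one$.

\subsection{Discount Factors}

For $v\in\reals^n_{>0}$, define the \emph{demand} for $c$ and the \emph{discount factor} of $c$ by
\[
D_c(v)=\sum_{i\in N}\frac{u_i(c)}{v_i},\qquad
\theta_c(v)=\min\Bigl(1,\frac{\pi(c)}{D_c(v)}\Bigr).
\]
Given $W\subseteq C$ and an \emph{endowment} $e\in\reals^n_{>0}$, an \emph{equilibrium} is a fixed point of
\[
F(v)=e+\sum_{c\in W}\theta_c(v)\,u_c .
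\]
Intuitively, $v_i$ is the discounted utility of voter $i$, including her endowment. She pays $\theta_c(v)u_i(c)/v_i$ for each $c\in W$ and keeps $e_i/v_i$. Candidate $c$ collects $\min(D_c(v),\pi(c))$, so no candidate is overpaid.

\begin{lemma}\label{lem:equilibrium}
There is a unique equilibrium $v(W,e)$, and it is non-decreasing in $e$. Let $r(W,e)$ be the vector with coordinates $1/v_i(W,e)$. As a function of $e$, each coordinate of $r(W,e)$ is convex, and $r(W,e)$ is the gradient of a continuously differentiable function.
\end{lemma}
\begin{proof}
Up to a constant factor, $1/D_c$ is a weighted harmonic mean. It is therefore non-decreasing, concave and homogeneous of degree one. Hence $\theta_c$ and $F$ are non-decreasing and concave, and $\theta_c(sv)\le s\theta_c(v)$ for $s\ge1$. The continuous map $F$ sends the box $[e,e+m]$ into itself, so it has a fixed point $v^*$. We claim that for every positive vector $v$,
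\begin{equation}\label{eq:comparison}
v\le F(v)\quad\Longrightarrow\quad v\le v^*.
\end{equation}
Indeed, if $s=\max_i v_i/v^*_i>1$, then $v\le F(v)\le F(sv^*)\le e+s(v^*-e)$. The last vector is strictly below $sv^*$ in every coordinate, which contradicts the choice of $s$.

Uniqueness follows from~\eqref{eq:comparison}. So does monotonicity, since the equilibrium for a smaller endowment satisfies the premise. By concavity of the functions $\theta_c$, a convex combination of two equilibria satisfies the premise for the corresponding combination of endowments. Thus each $v_i(W,\cdot)$ is concave. Consequently each $r_i(W,\cdot)$ is convex, and in particular continuous.

For $z\in\reals^W_{\le0}$ let
\[
L(e,z)=\sum_{i\in N}\log\Bigl(e_i+\sum_{c\in W}\exp(z_c)u_i(c)\Bigr)-\sum_{c\in W}\pi(c)z_c .
\]
This function is convex in $z$ and concave in $e$. Let $v=v(W,e)$ and $z^*_c=\log\theta_c(v)$. At $z^*$ we have $\partial L/\partial z_c=\theta_c(v)D_c(v)-\pi(c)$, which is nonpositive and vanishes when $z^*_c<0$. So $z^*$ attains $\Psi(e)=\min_{z\le0}L(e,z)$. For any other endowment $e'$ it follows that
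\[
\Psi(e')\le L(e',z^*)\le\Psi(e)+\ip{r(W,e)}{e'-e}.
\]
Exchanging $e$ and $e'$ gives $\Psi(e')-\Psi(e)\ge\ip{r(W,e')}{e'-e}$. Since $r(W,\cdot)$ is continuous, it is the gradient of $\Psi$.
\end{proof}

By uniqueness, a selected candidate can be absorbed into the endowment: for $c\notin W$,
\begin{equation}\label{eq:absorb}
v(W+c,e)=v(W,e+\theta u_c),\qquad\text{where }\theta=\theta_c\bigl(v(W+c,e)\bigr).
\end{equation}
The next lemma is the key step. It combines the two properties of $r$ that we have just proved.

\begin{lemma}[Reciprocity]\label{lem:reciprocity}
Fix $W$ and write $r(e)=r(W,e)$. For all $t>0$ and $u\in[0,1]^n$,
\begin{align}
\ip{\one}{r(t)-r(t+u)}&\ge\ip{u}{r(t)-r(t+1)},\label{eq:lower}\\
\ip{\one}{r(t+1)-r(t+1+u)}&\le\ip{u}{r(t+u)-r(t+1+u)}.\label{eq:upper}
\end{align}
\end{lemma}
\begin{proof}
We first show that for all vectors $x,y\ge0$ such that $e-x$ is positive,
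\begin{equation}\label{eq:reciprocity}
\ip{y}{r(e-x)-r(e)}\ge\ip{x}{r(e)-r(e+y)}.
\end{equation}
Suppose that $r$ is smooth. Its Jacobian $J$ at $e$ is symmetric, because $r$ is a gradient. Convexity of the coordinates gives $r(e-x)\ge r(e)-Jx$ and $r(e+y)\ge r(e)+Jy$. Hence the left side of~\eqref{eq:reciprocity} is at least $-\ip{y}{Jx}$, and the right side is at most $-\ip{x}{Jy}$. These two numbers are equal.

In general, convolve $r$ with a smooth probability density supported in a small ball. On a convex neighborhood of the three points involved, the result is a smooth gradient field with convex coordinates, so it satisfies~\eqref{eq:reciprocity}. Shrinking the ball proves~\eqref{eq:reciprocity} for the continuous map $r$.

For~\eqref{eq:lower}, take $e=t+u$, $x=u$, $y=\one-u$, and add $\ip{u}{r(t)-r(t+u)}$ to both sides. For~\eqref{eq:upper}, take $e=t+1$, $x=\one-u$, $y=u$, and add $\ip{u}{r(t+1)-r(t+1+u)}$ to both sides.
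\end{proof}

\subsection{General Scheme}

The \emph{score} of a set $W\subseteq C$ is
\[
\Phi(W)=\sum_{\ell=1}^{\infty}\sum_{i\in N}\Bigl(\frac1\ell-r_i(W,\ell)\Bigr).
\]
Since $\ell\le v_i(W,\ell)\le\ell+m$, the $\ell$-th term lies in $[0,nm/\ell^2]$. In particular, $0\le\Phi(W)\le2nm$. If no candidate is discounted, then $\Phi(W)=\sum_iH(u_i(W))$, where
\[
H(x)=\sum_{\ell=1}^\infty\Bigl(\frac1\ell-\frac1{\ell+x}\Bigr)
\]
interpolates the harmonic numbers. For approval ballots this is the PAV score.

\emph{Discounted PAV} returns an inclusion-maximal maximizer of $\Phi(W)-\pi(W)$ over all $W\subseteq C$. The budget is not imposed as a constraint; we will prove that it is respected. The next two lemmas describe how the score reacts to adding and deleting a candidate.

\begin{lemma}\label{lem:add}
For $c\notin W$ and $D=D_c(v(W,1))$ we have $\Phi(W+c)-\Phi(W)\ge\min(D,\pi(c))$.
\end{lemma}
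\begin{proof}
Let $\theta=\theta_c(v(W+c,1))$. By monotonicity, $\theta_c(v(W+c,\ell))\ge\theta$ for all $\ell\ge1$. Thus~\eqref{eq:absorb} gives $v(W+c,\ell)\ge v(W,\ell+\theta u_c)$. Applying~\eqref{eq:lower} with $u=\theta u_c$, we get
\begin{align*}
\Phi(W+c)-\Phi(W)&\ge\sum_{\ell\ge1}\ip{\one}{r(W,\ell)-r(W,\ell+\theta u_c)}\\
&\ge\sum_{\ell\ge1}\ip{\theta u_c}{r(W,\ell)-r(W,\ell+1)}=\theta D,
\end{align*}
because the last sum telescopes and $r(W,\ell)\to0$. Finally, $v(W+c,1)\ge v(W,1)$, so $\theta\ge\min(1,\pi(c)/D)$.
\end{proof}

For the rule itself we need the following lemma only with $\pi'=\pi$. The general form is used in Section~\ref{sec:computation}.

\begin{lemma}\label{lem:delete}
Let $0<\pi'(c)\le\pi(c)$ for all $c$, and suppose that $\pi'(W)>n$. Then some $c\in W$ satisfies $\Phi(W)-\Phi(W-c)<\pi'(c)$.
\end{lemma}
\begin{proof}
Let $\delta=n/\pi'(W)<1$. Fix $s>0$ and let $v=v(W,s)$. The total payment in this equilibrium is
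\[
\sum_{c\in W}\min(D_c(v),\pi(c))=\sum_{i\in N}\frac{v_i-s}{v_i}<n .
\]
So some $c\in W$ collects less than $\delta\pi'(c)$. As $\delta\pi'(c)<\pi(c)$, this means that $D_c(v)<\delta\pi'(c)$ and $\theta_c(v)=1$. By monotonicity, $c$ is also undiscounted in $v(W,t)$ for all $t\ge s$. Hence $v(W,t)=v(W-c,t+u_c)$ for $t\ge s$, by~\eqref{eq:absorb}.

Apply~\eqref{eq:upper} to the set $W-c$, with $u=u_c$ and $t=s,s+1,s+2,\dots$. The right sides telescope, and we obtain
\[
\sum_{\ell\ge1}\ip{\one}{r(W-c,\ell+s)-r(W,\ell+s)}\le\ip{u_c}{r(W,s)}=D_c(v)<\delta\pi'(c).
\]
The same candidate $c$ occurs for some sequence of values of $s$ tending to $0$. The $\ell$-th term on the left is continuous in $s$ and at most $nm/\ell^2$ in absolute value. Passing to the limit gives $\Phi(W)-\Phi(W-c)\le\delta\pi'(c)<\pi'(c)$.
\end{proof}

\subsection{Proportionality Degree of Discounted PAV}

We first show that low demand for the unselected candidates implies high average utility. Here it is essential that all voters share the same discount factors.

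\begin{lemma}\label{lem:average}
Let $v=v(W,1)$, and suppose that $D_c(v)\le\pi(c)$ for all $c\notin W$. Then for every group $S$ and every nonempty $X\subseteq C$,
\[
\avg_S(W)+1\ge\alpha_S(X)\cdot\min\Bigl(1,\frac{|S|}{\pi(X)}\Bigr).
\]
\end{lemma}
\begin{proof}
Write $\theta_c=\theta_c(v)$. Then $\theta_cD_c(v)\le\pi(c)$ for all $c\in C$, and $\theta_c=1$ for $c\notin W$. The first fact gives
\[
\Bigl(\sum_{c\in X}\theta_c\alpha_S(c)\Bigr)\sum_{i\in S}\frac1{v_i}\le\sum_{c\in X}\theta_cD_c(v)\le\pi(X).
\]
By the inequality between the arithmetic and harmonic means,
\begin{equation}\label{eq:discounted}
\frac1{|S|}\sum_{i\in S}v_i\ge\frac{|S|}{\pi(X)}\sum_{c\in X}\theta_c\alpha_S(c).
\end{equation}
The second fact gives, for every voter $i$,
\begin{equation}\label{eq:surplus}
u_i(W)+1=v_i+\sum_{c\in W}(1-\theta_c)u_i(c)\ge v_i+\sum_{c\in X}(1-\theta_c)u_i(c).
\end{equation}
Average~\eqref{eq:surplus} over $S$, use $u_i(c)\ge\alpha_S(c)$, and substitute~\eqref{eq:discounted}.
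\end{proof}

We can now prove the main theorem. By Theorem~\ref{thm:tight}, its bound is optimal for every $\alpha\ge u_{\max}$.

\begin{theorem}\label{thm:main}
Under PB constraints, Discounted PAV returns a feasible outcome $W$ and has proportionality degree
\[
d(\alpha)=\alpha-u_{\max}.
\]
Moreover, for every group $S$ and every set $X$ with $\cost(X)\le b|S|/n$, some $i\in S$ satisfies $u_i(X)<u_i(W)+u_{\max}$.
\end{theorem}
\begin{proof}
If $\pi(W)>n$, then Lemma~\ref{lem:delete} gives a deletion that increases $\Phi-\pi$. So $W$ is feasible. Let $v=v(W,1)$. If some $c\notin W$ had $D_c(v)\ge\pi(c)$, then by Lemma~\ref{lem:add} the set $W+c$ would also be a maximizer. Therefore $D_c(v)<\pi(c)$ for all $c\notin W$. The condition $\cost(X)\le b|S|/n$ reads $\pi(X)\le|S|$, so Lemma~\ref{lem:average} gives the degree.

The last claim is clear if $X\subseteq W$. Otherwise $\sum_{c\in X}\theta_c(v)D_c(v)<\pi(X)\le|S|$. Hence some $i\in S$ has $\sum_{c\in X}\theta_c(v)u_i(c)<v_i$. Together with~\eqref{eq:surplus}, this gives $u_i(X)<u_i(W)+1$.
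\end{proof}

The outcome may leave part of the budget unspent. Both guarantees survive any completion.

\subsection{Computing the Outcome}\label{sec:computation}

The proof above used only additions and deletions of single candidates. As for PAV~\cite{complexity} and harmonic entropy~\cite{bgp}, this suggests a local search.

\begin{theorem}\label{thm:computation}
Given a PB election with rational data and a rational $\epsilon\in(0,1)$, a feasible outcome with degree $\alpha-(1+\epsilon)u_{\max}$ can be computed in time polynomial in the input size and $1/\epsilon$. For approval-based utilities and arbitrary costs, degree $\alpha-1$ is attainable in polynomial time.
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/(2m^2)$. Define the equilibria and $\Phi$ using the prices $\pi^+(c)=\pi(c)+2\eta$, and let
\[
Q(W)=\Phi(W)-\pi(W)-\eta|W|.
\]
If $\pi(W)>n$, then Lemma~\ref{lem:delete} (with $\pi^+,\pi$ in place of $\pi,\pi'$) gives a deletion that raises $Q$ by at least $\eta$. If some $c\notin W$ has $D_c(v(W,1))>\pi^+(c)$, then by Lemma~\ref{lem:add} adding $c$ raises $Q$ by at least $\eta$.

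Start with $W=\emptyset$. Evaluate $Q$ to within $\eta/8$, and add or delete a candidate whenever the estimated gain is at least $\eta/2$. Each step truly gains at least $\eta/4$, so there are at most $8nm/\eta$ steps. At the end no step gains $\eta$. Thus $W$ is feasible and Lemma~\ref{lem:average} applies with the prices $\pi^+$. If $\pi(X)\le|S|$, then $\pi^+(X)\le(1+2\eta m)|S|$. Since $\alpha_S(X)\le m$, we get
\[
\avg_S(W)+1\ge\frac{\alpha_S(X)}{1+2\eta m}\ge\alpha_S(X)-\epsilon .
\]

It remains to evaluate $\Phi$. The terms after the first $k$ sum to at most $nm/k$, so we need only polynomially many equilibria $v^*=v(W,\ell)$. Note that $\ell\ge v^*_i/(m+1)$. If $(1-\delta)v^*\le v\le v^*$ for some $\delta\in[0,1)$, then
\[
v^*\ge F(v)\ge\ell+(1-\delta)(v^*-\ell)\ge\Bigl(1-\frac{m}{m+1}\delta\Bigr)v^*.
\]
So iterating $F$ from $v=\ell$ reduces the relative error by a factor of $m/(m+1)$ per step. Rounding each iterate down to a multiple of $2^{-j}$ adds at most $(m+1)2^{-j}$ to this error. Polynomially many steps and bits therefore suffice.

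For approval-based utilities take $\epsilon=1/(n+1)$. As $\alpha_S(X)$ and $|S|\avg_S(W)$ are integers, the term $\epsilon$ can then be dropped.
\end{proof}

\subsection{Matroid Constraints}

For the weak degree under matroid constraints, no discounts are needed. The proof extends the exchange argument that~\cite{mps} gives for approval ballots. Smoothed Nash welfare, a similar objective, was studied under matroid constraints in~\cite{fms}.

\begin{theorem}\label{thm:matroid}
Under matroid constraints, every feasible set $W$ that maximizes $\sum_iH(u_i(W))$ has weak proportionality degree $\alpha-u_{\max}$.
\end{theorem}
\begin{proof}
The function $H$ is concave on $(-1,\infty)$, and $H(x)-H(x-1)=1/x$ for $x>0$. Hence, for $a\in[0,1]$,
\begin{equation}\label{eq:harmonic}
H(x+a)-H(x)\ge\frac a{x+1}\quad(x\ge0),\qquad H(x)-H(x-a)\le\frac ax\quad(x>0).
\end{equation}
Suppose that $S$ is strongly $(\alpha,\beta)$-cohesive and $\avg_S(W)<\alpha-1$. Put $a=\alpha/\beta\le1$, $q=|S|/\beta$ and $A=\{c:\alpha_S(c)\ge a\}$. Then $|A\cap W|\le\beta-1$. By the inequality between the arithmetic and harmonic means,
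\begin{equation}\label{eq:gain}
\sum_{i\in S}\frac a{u_i(W)+1}>q .
\end{equation}
For $c'\in W$ define, with $0/0=0$,
\[
p(c')=\sum_{i\in S}\frac{u_i(c')}{u_i(W)+a}+\sum_{i\notin S}\frac{u_i(c')}{u_i(W)} .
\]
By~\eqref{eq:gain}, these numbers sum to at most $n-\sum_{i\in S}a/(u_i(W)+a)<n-q$. So the set $E=\{c'\in W:p(c')>q\}$ has size $|E|<n/q-1$.

We claim that $E$ spans $A$ in the matroid. First, $A\cap W\subseteq E$ by~\eqref{eq:gain}. Next, let $c\in A\setminus W$. By~\eqref{eq:harmonic} and~\eqref{eq:gain}, adding $c$ raises the objective by more than $q$. Thus $W+c$ is infeasible and contains a unique circuit. If $c'\ne c$ lies in this circuit, then $W+c-c'$ is feasible. So deleting $c'$ from $W+c$ must lower the objective by more than $q$. By~\eqref{eq:harmonic} it lowers the objective by at most $p(c')$, whence $c'\in E$. This proves the claim.

Since $|A\cap E|\le\beta-1$, we can choose $T\subseteq E\setminus A$ of size $\max(0,|E|-\beta+1)$. Either $T=\emptyset$, or $|T|<n/q-\beta=\beta(n-|S|)/|S|$. Strong cohesiveness gives $X\subseteq A$ with $|X|=\beta$ and $X\cup T\in\feas$. This independent set is spanned by $E$ but has more than $|E|$ elements, a contradiction.
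\end{proof}

\section{The Damped Phragm\'en Rule}

We now turn to rankings and to general constraints. Here we use a rule that never revokes a purchase.

\subsection{General Scheme}

From time $0$, each voter earns money at unit speed. If her balance at time $t>0$ is $p_i$, then her \emph{bid} per unit of utility is
\[
w_i=\frac{p_i^2}{3t}\Bigl(1-\frac{p_i}{3t}\Bigr).
\]
A candidate is \emph{active} until it is bought or discarded. As soon as an active candidate $c$ satisfies $\sum_iw_iu_i(c)=\cost(c)$, it is bought, each voter $i$ pays $w_iu_i(c)$, and the bids are recomputed. Ties are broken arbitrarily.

To obtain a ranking, we discard nothing and list the candidates in order of purchase. Under general constraints, at the start and after each purchase we discard all candidates that cannot be feasibly added to the set bought so far.

A payment is at most $p_i/3$, so $0<p_i\le t$. In particular, the candidates bought by time $t$ cost less than $nt$ in total. The bid is increasing in $p_i$ on $[0,t]$, so purchases never raise bids. Bids start at $0$ and change continuously between purchases. Hence at all times
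\begin{equation}\label{eq:active}
\sum_{i\in N}w_iu_i(c)\le\cost(c)\qquad\text{for every active }c .
\end{equation}
Without further purchases all bids tend to infinity, so eventually no candidate is active. For the analysis we let time run on after that.

\subsection{Proportionality Degree of Damped Phragm\'en}

Fix a group $S$, and let $W$ denote the set bought so far. For $\lambda\ge0$ define the potential
\[
P(\lambda)=\frac1{|S|}\sum_{i\in S}\Bigl(\lambda(t-2p_i)+\lambda^2\frac{p_i^3}{9t}\Bigr).
\]
At every moment, $P$ is convex in $\lambda$ and $P(0)=0$. For fixed $\lambda$ it tends to $0$ as $t\to0$.

\begin{lemma}\label{lem:potential}
For fixed $\lambda$, the quantity $\avg_S(W)-P(\lambda)$ does not decrease at a purchase. Between purchases it does not decrease as long as $\lambda\sum_{i\in S}w_i\le|S|$.
\end{lemma}
\begin{proof}
Let $B(p)=p^3/(9t)$. Between purchases we have $dp_i/dt=1$, so the total time derivative of $B(p_i)$ is exactly $w_i$. The term of voter $i$ thus changes at rate $\lambda(\lambda w_i-1)$. This gives the second statement.

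Now let a voter with balance $p$ and bid $w$ gain utility $u\in[0,1]$ at a purchase. Since $w/p\le p/(3t)$,
\[
B(p)-B(p-w)=\frac{3p^2w-3pw^2+w^3}{9t}\ge w\cdot\frac{p^2}{3t}\Bigl(1-\frac wp\Bigr)\ge w^2 .
\]
By convexity, $B(p)-B(p-uw)\ge uw^2$. So her term grows by at most $u(2\lambda w-\lambda^2w^2)\le u$.
\end{proof}

The parameter $\lambda$ will be the rate at which $S$ could gain utility from its best remaining candidate. This rate falls as candidates are bought, and convexity lets us follow it without loss.

\begin{lemma}\label{lem:sequential}
Consider any moment of the process, at time $t>0$, and a nonempty set $X$ of which no member has been discarded. If $0\le y\le\alpha_S(X)\min(1,t|S|/\cost(X))$, then $\avg_S(W)\ge y-3.3\sqrt y$.
\end{lemma}
\begin{proof}
Order $X=\{c_1,\dots,c_z\}$ so that the numbers $\lambda_j=|S|\alpha_S(c_j)/\cost(c_j)$ are non-increasing, and put $\lambda_{z+1}=0$. Let
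\[
G(\lambda)=\sum_{c\in X}\max\Bigl(0,\ \alpha_S(c)-\lambda\frac{\cost(c)}{|S|}\Bigr).
\]
Let $j$ be the least index of an unbought member of $X$, with $j=z+1$ if there is none. We claim that, up to the moment in question,
\begin{equation}\label{eq:invariant}
\avg_S(W)\ge G(\lambda_j)+P(\lambda_j).
\end{equation}
This holds at the start, as $G(\lambda_1)=0$. While $c_j$ is active, \eqref{eq:active} gives $\lambda_j\sum_{i\in S}w_i\le|S|$, and for $j=z+1$ this inequality is trivial. By Lemma~\ref{lem:potential}, inequality~\eqref{eq:invariant} with the current $j$ is then preserved over time and across the next purchase.

It remains to show that $j$ can be increased by one whenever $c_1,\dots,c_j$ have all been bought. Consider the convex function
\[
g(\lambda)=\sum_{k\le j}\Bigl(\alpha_S(c_k)-\lambda\frac{\cost(c_k)}{|S|}\Bigr)+P(\lambda),
\]
which equals $G+P$ on $[\lambda_{j+1},\lambda_j]$. We have $g(\lambda_j)\le\avg_S(W)$ by~\eqref{eq:invariant}. We also have $g(0)\le\avg_S(W)$, because $c_1,\dots,c_j\in W$. By convexity $g(\lambda_{j+1})\le\avg_S(W)$, which proves the claim.

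Now let $\lambda=\lambda_j$ at the moment in question. Maximizing over $p\ge0$ shows that
\[
2\lambda p-\lambda^2\frac{p^3}{9t}\le\frac43\sqrt{6\lambda t}\le3.3\sqrt{\lambda t}.
\]
Thus~\eqref{eq:invariant} gives $\avg_S(W)\ge y'-3.3\sqrt{y'}$ for $y'=G(\lambda)+\lambda t$. With $\kappa=\min(1,t|S|/\cost(X))$ we have
\[
G(\lambda)\ge\kappa\Bigl(\alpha_S(X)-\lambda\frac{\cost(X)}{|S|}\Bigr)\ge y-\lambda t,
\]
so $y'\ge y$. The lemma follows, since $\avg_S(W)\ge0$ and $y\mapsto\max(0,y-3.3\sqrt y)$ is non-decreasing.
\end{proof}

\begin{theorem}\label{thm:ranking}
As a ranking rule, Damped Phragm\'en has proportionality degree $\alpha-3.3\sqrt{\alpha u_{\max}}$.
\end{theorem}
\begin{proof}
Let the prefix $W$ be completed at time $t$, so that $\cost(W)\le nt$. Let $X$ witness that $S$ is $\alpha$-cohesive for the budget $\cost(W)$, where $\alpha>0$. Then $\cost(X)\le t|S|$, and Lemma~\ref{lem:sequential} applies with $y=\alpha$.
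\end{proof}

\begin{theorem}\label{thm:general}
Let $W$ be the outcome of Damped Phragm\'en under general constraints. Every $\alpha$-cohesive group $S$, with $\gamma=|S|/n$, satisfies
\[
\avg_S(W)\ge(1-\gamma)\alpha-3.3\sqrt{(1-\gamma)\alpha u_{\max}} .
\]
\end{theorem}
\begin{proof}
Let $S$ be $(\alpha,\beta)$-cohesive; we may assume that $\gamma<1$ and $\alpha>0$. Let $T\subseteq W$ be the set bought by time $t=(1-\gamma)\beta/|S|$. Then $|T|<nt=\beta(n-|S|)/|S|$. So there is a set $X$ with $|X|\le\beta$, $\alpha_S(X)\ge\alpha$ and $X\cup T\in\feas$. As $\feas$ is downward closed, no member of $X$ has been discarded by time $t$. Since $t|S|/|X|\ge1-\gamma$, Lemma~\ref{lem:sequential} applies with $y=(1-\gamma)\alpha$.
\end{proof}

\section{Conclusion}

We have determined the optimal proportionality degree for participatory budgeting with additive utilities, and the optimal weak degree for matroid constraints. Both equal $\alpha-u_{\max}$. For rankings the optimal coefficient of $\alpha$ is $1$, and for general constraints it is $1-\Theta(\gamma)$ as $\gamma\to0$.

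Several questions remain open. Our bounds for rankings and for general constraints lose a term of order $\sqrt{\alpha u_{\max}}$, so they improve on PropRank only for large entitlements. We do not know whether this term can be reduced to $O(u_{\max})$. For general constraints, the relative loss lies between about $\gamma/4$ and $\gamma$. For groups that are cohesive but not strongly cohesive, our only guarantee under matroid constraints is Theorem~\ref{thm:general}. Finally, we do not know whether the $\epsilon$ in Theorem~\ref{thm:computation} can be removed for arbitrary utilities.

\begin{thebibliography}{99}
\small

\bibitem{complexity} H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez and P.~Skowron. On the complexity of extended and proportional justified representation. In \emph{AAAI}, 2018.

\bibitem{baychkov} A.~Baychkov. Beyond the limits of welfarism: An affordable proportional approval voting rule. arXiv:2611.33521, 2026.

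\bibitem{bgp} P.~Becker, M.~Greger and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.

\bibitem{phragmen} M.~Brill, R.~Freeman, S.~Janson and M.~Lackner. Phragm\'en's voting methods and justified representation. In \emph{AAAI}, 2017.

\bibitem{fms} B.~Fain, K.~Munagala and N.~Shah. Fair allocation of indivisible public goods. In \emph{EC}, 2018.

\bibitem{fgk} A.~Filos-Ratsikas, S.~Gogulapati and G.~Kalantzis. Proportionality degree in participatory budgeting. arXiv:2603.09660, 2026.

\bibitem{gjz} A.~Goel, Z.~Jiang and C.~Zhou. Nash core in multiwinner election. arXiv:2609.00486, 2026.

\bibitem{kp} C.~Kroer and D.~Peters. Computing Lindahl equilibrium for public goods with and without funding caps. In \emph{EC}, 2025.

\bibitem{mps} T.~Masa\v{r}\'ik, G.~Pierczy\'nski and P.~Skowron. A generalised theory of proportionality in collective decision making. In \emph{EC}, 2024. arXiv:2307.06077.

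\bibitem{neohteh} T.~Y.~Neoh and N.~Teh. Strengthening proportionality in participatory budgeting with additive utilities. arXiv:2609.08888, 2026.

\bibitem{pps} D.~Peters, G.~Pierczy\'nski and P.~Skowron. Proportional participatory budgeting with additive utilities. In \emph{NeurIPS}, 2021.

\bibitem{degree} P.~Skowron. Proportionality degree of multiwinner rules. In \emph{EC}, 2021.

\bibitem{source} P.~Skowron. A general theory of proportionality with additive utilities. arXiv:2602.08504, 2026.

\bibitem{coreone} P.~Skowron. Core up-to-one for participatory budgeting with additive utilities. arXiv:2609.15928, 2026.

\bibitem{robust} P.~Skowron. Robust proportionality axioms for additive utilities. arXiv:2610.15516, 2026.

\bibitem{rankings} P.~Skowron, M.~Lackner, M.~Brill, D.~Peters and E.~Elkind. Proportional rankings. In \emph{IJCAI}, 2017.

\end{thebibliography}

\end{document}
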